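# Direct products and wreath products of Dehn monsters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Mongush constructed a residually finite Dehn monster all of whose finite powers are algorithmically finite. We determine exactly which patterns of algorithmic finiteness occur among the direct products of finitely many Dehn monsters, and realize every pattern by residually finite $p$-groups with property (T). We also prove that a nontrivial wreath product over an infinite recursively presented group is never algorithmically finite. This answers their Questions 1, 2 and 3.

## 1. Introduction

A finitely generated group is *algorithmically finite* if no algorithm writes out an infinite sequence of words representing pairwise distinct elements. A *Dehn monster* is an infinite, finitely generated, recursively presented, algorithmically finite group.

### Previous results

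Myasnikov and Osin [MO] constructed Dehn monsters, including some with Kazhdan's property (T), and asked for residually finite ones. These were found by Khoussainov and Miasnikov [KhM] and, independently, by Klyachko and Mongush, who proved more.

**Theorem [KM].** *For every prime $p$ there is a residually finite Dehn monster $G=(\bigoplus_{i=1}^\infty\mathbb Z/p)\rtimes Q$ such that $G^n$ is algorithmically finite for all $n$.*

Andrews and Ho [AH] later showed that algorithmic finiteness is a $\Pi^0_3$-complete property of recursive presentations. To my knowledge, the following questions from [KM] have remained open.

1. Is the direct product of two algorithmically finite groups always algorithmically finite?
2. Is their wreath product always algorithmically finite, at least if the first group is finite?
3. Is there a Dehn monster $D$ such that $\mathbb Z/2\wr D$ is algorithmically finite?

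### New results

Fix a prime $p$. Call a group a *Kazhdan monster* if it is a residually finite Dehn monster, is a $p$-group, has property (T), and has the form $(\bigoplus_{i=1}^\infty\mathbb Z/p)\rtimes Q$.

Let $\mathbb N=\{0,1,2,\dots\}$. A *down-set* in $\mathbb N^k$ is a subset closed under decreasing coordinates. For Dehn monsters $G_1,\dots,G_k$, the vectors $m$ for which $\prod_iG_i^{m_i}$ is algorithmically finite clearly form a down-set containing the unit vectors. Our main theorem says that there is no other restriction.

**Theorem 1.** *Let $\Delta\subseteq\mathbb N^k$ be a down-set containing the $k$ unit vectors. There are Kazhdan monsters $G_1,\dots,G_k$ such that*
$$G_1^{m_1}\times\dots\times G_k^{m_k}\ \text{ is algorithmically finite}\iff(m_1,\dots,m_k)\in\Delta .$$

The case $k=1$, $\Delta=\mathbb N$ is the theorem of [KM] with property (T) added. Other choices answer Question 1 negatively:

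* For each $n\ge1$ there is a Kazhdan monster $G$ such that $G^n$ is algorithmically finite and $G^{n+1}$ is not.
* There are two groups, each satisfying the whole conclusion of the theorem of [KM], whose direct product is not algorithmically finite.

The conclusion of [KM] can also be strengthened in the positive direction.

**Theorem 2.** *There is a Kazhdan monster $G$ such that $G^n\times D$ is algorithmically finite for every $n$ and every Dehn monster $D$.*

The next theorem answers Questions 2 and 3 negatively. Wreath products are restricted.

**Theorem 3.** *Let $L\ne1$ and $D$ be finitely generated groups, with $D$ infinite. Then some finite power of $L\wr D$ is not algorithmically finite. If $D$ is recursively presented, then $L\wr D$ itself is not algorithmically finite.*

Its proof rests on a counting result. Let $F$ be free of rank $d\geq 1$, and let $F_{\le\rho}$ be the set of its elements of length at most $\rho$. A *$\rho$-ball* is an equivalence relation on $F_{\le\rho}$ given by congruence modulo a normal subgroup of $F$. Its *volume* is the number of classes.

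**Theorem 4.** *For all $\rho$ and $m$, there are at most $(2d+4)^{36dm}$ different $\rho$-balls of volume $m$.*

We do not address the fourth question of [KM], on subgroups, or the existence of finitely presented or amenable Dehn monsters.

**Tools.** Section 2 follows the diagonalization of [MO], [KhM] and [KM], which combines Post's simple sets with the Golod–Shafarevich inequality [GS]. Besides Ramsey's theorem and Dickson's lemma, we quote only these facts about property (T).

* $EL_3(A)$ has (T) for every finitely generated associative unital ring $A$ [EJ, Theorem 1.1].
* A countable group has (T) if and only if all its affine isometric actions on Hilbert spaces have bounded orbits. Property (T) implies finite generation, and passes to quotients, finite products and finite-index subgroups [BHV].

**Conventions.** We write *c.e.* for computably enumerable and *a.f.* for algorithmically finite. A *coded set* is the quotient of a decidable set of codes by an equivalence relation. It is c.e. if that relation is c.e. It is a.f. if no infinite computable sequence of codes has pairwise inequivalent terms. Groups are coded by words, algebras and modules by polynomials, and products by tuples. A finitely generated group is c.e. exactly when it is recursively presented.

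Write $Y\preceq Y'$ if a computable map on codes induces an injection $Y\to Y'$. This relation is compatible with products. If $Y\preceq Y'$ and $Y'$ is c.e., or a.f., then so is $Y$.

## 2. An algebra that preserves algorithmic finiteness

Let $T=\mathbb F_p\langle x_1,\dots,x_d\rangle=\bigoplus_jT_j$ be the free associative algebra, with $d\ge8$. Let $T_+=\bigoplus_{j\ge1}T_j$.

List the c.e. subsets of $T$ effectively as $S_1,S_2,\dots$. For each $e$, enumerate $S_e$ until an element $f_e\in T_+^e$ appears; this may never happen. Let $I$ be the ideal generated by the homogeneous components of all the $f_e$ that are found, and put $A=T/I$. Then:

**(A1)** $I$ is c.e. and has a homogeneous generating set with at most $j$ elements of each degree $j$.

**(A2)** A c.e. subset of $T$ that meets every $T_+^j$ meets $I$.

**Lemma 2.1.** *If a coded set $Y$ is c.e. and a.f., then so is $A^n\times Y$ for every $n$.*

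*Proof.* By induction it suffices to treat $n=1$. The product is c.e. Suppose $(a_i,y_i)$ is a computable sequence of pairwise inequivalent codes. Then
$$S=\{a_i-a_l:\ i\ne l,\ y_i\sim y_l\}$$
is c.e. and disjoint from $I$.

Fix $j$. Since $T/T_+^j$ is finite, some coset of $T_+^j$ contains $a_i$ for infinitely many $i$. These indices form a decidable set, so two of the corresponding $y_i$ are equivalent. Thus $S$ meets every $T_+^j$, contradicting (A2). ∎

*Remark.* Every c.e. graded ideal with a.f. quotient satisfies (A2). Otherwise one could enumerate elements outside the ideal occupying disjoint ranges of degrees, and these would be pairwise distinct in the quotient. So Lemma 2.1 also holds for the algebra of [KM], and matrix groups over such algebras cannot give a pair of Dehn monsters answering Question 1. We shall use non-graded modules over $A\otimes A$ instead.

We need the following form of the Golod–Shafarevich estimate.

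**Lemma 2.2.** *Let $d\ge4B$. Let an ideal $I'\subseteq T_+$ be generated by homogeneous elements, at most $B^j$ of each degree $j\ge1$. Then $b_n=\dim T_n/I'_n$ satisfies $b_0=1$ and $b_n\ge(d/2)b_{n-1}$.*

*Proof.* The space $I'_n$ is spanned by $I'_{n-1}T_1$ and the spaces $T_{n-j}f$, where $f$ is a generator of degree $j\le n$. We have $\dim T_n/I'_{n-1}T_1=db_{n-1}$ and $I'_{n-j}f\subseteq I'_{n-1}T_1$. By induction,
$$b_n\ge db_{n-1}-\sum_{j=1}^nB^jb_{n-j}\ge b_{n-1}\Big(d-B\sum_{j\ge1}(2B/d)^{j-1}\Big)\ge(d-2B)b_{n-1}\ge\tfrac d2b_{n-1}.\qquad∎$$

Taking $B=2$ shows that $A$ is infinite.

## 3. Tensors that survive all small sets of relations

Fix an integer $N\ge1$, and put $B=N+3$ and $d=20B$. Let $R=T\otimes T=\bigoplus_jR_j$, graded by total degree, so $\dim R_j=(j+1)d^j$. Put $J=\bigoplus_{j\ge1}R_j$, so $J^h=\bigoplus_{j\ge h}R_j$. Let $\pi_r$ be the projection of $R$ onto its bihomogeneous component $V_r=T_r\otimes T_r\subseteq R_{2r}$.

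For real $\beta\ge1$, a *$\beta$-perturbation* is a sequence $P=(P'_j,P''_j)_{j\ge1}$ of subspaces $P'_j\subseteq T_j$ and $P''_j\subseteq R_j$, each of dimension at most $\beta^j$. Let $I(P)$ be the ideal of $T$ generated by the $P'_j$. Define
$$U_r(P)=I(P)_r\otimes T_r+T_r\otimes I(P)_r+\sum_{j=1}^r\pi_r(P''_jR+RP''_j),$$
$$U(P)=\{v\in R:\ \pi_r(v)\in U_r(P)\text{ for all }r\ge1\}.$$

The subspace $U(P)$ is graded and increases with $P$. The space $U_r(P)$ depends only on the terms of $P$ of degree at most $r$. Moreover,
$$f\in P''_j,\quad g\in J^j\quad\Longrightarrow\quad fg,\ gf\in U(P).\tag{1}$$
Indeed, for $r\ge j$ the required condition holds by definition, and for $r<j$ the map $\pi_r$ vanishes on $J^{2j}$.

**Lemma 3.1.** *There are $r_0\geq 1$ and a computable family $u_{r,1},\dots,u_{r,N}\in V_r$, for $r\ge r_0$, such that for each $r$ these $N$ elements are linearly independent modulo $U(P)$ for every $B$-perturbation $P$.*

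*Proof.* Fix $P$. Put $A'=T/I(P)$ and $b_n=\dim A'_n$. Let $f\in R_j$, with $j\le r$, have bihomogeneous components $f_{a,j-a}$. The image of $\pi_r(fR)$ in $A'_r\otimes A'_r$ lies in
$$\sum_{a=0}^jf_{a,j-a}\,(A'_{r-a}\otimes A'_{r-j+a}).$$
By Lemma 2.2, its dimension is at most $(j+1)(2/d)^jb_r^2\le(4/d)^jb_r^2$. The same bound holds for $\pi_r(Rf)$. Since $4B/d=1/5$,
$$\dim V_r/U_r(P)\ \ge\ b_r^2\Big(1-2\sum_{j\ge1}5^{-j}\Big)=\tfrac12b_r^2\ \ge\ \tfrac12(100B^2)^r .$$

Each of $P'_j$ and $P''_j$ is spanned by a list of $B^j$ vectors. Hence the number of possible spaces $U_r(P)$ is at most $p$ to the power
$$\sum_{j=1}^r(j+2)(Bd)^j\le r(r+2)(20B^2)^r .$$

Choose $u_{r,1},\dots,u_{r,N}\in V_r$ independently and uniformly at random. Each nontrivial linear combination is uniformly distributed. So the probability that some such combination lies in some $U_r(P)$ is at most
$$p^{\,N+r(r+2)(20B^2)^r-\frac12(100B^2)^r}.$$
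This is less than $1$ for all large $r$. For each such $r$, a finite search finds a suitable tuple. ∎

## 4. Modules with prescribed products

Call a left ideal $W\subseteq R$ *admissible* if it is c.e., contains $I\otimes T+T\otimes I$, has infinite codimension, and satisfies $\bigcap_j(W+J^j)=W$. Then $R/W$ is a cyclic module over $A\otimes A$.

**Theorem 4.1.** *Let $\Delta\subseteq\mathbb N^k$ be a nonempty down-set. For a suitable $d$, there are admissible left ideals $W_1,\dots,W_k$ such that $\prod_i(R/W_i)^{m_i}$ is a.f. if and only if $m\in\Delta$.*

The proof occupies this section.

By Dickson's lemma, the set $\mathcal M$ of minimal elements of $\mathbb N^k\setminus\Delta$ is finite. In particular, $\Delta$ is decidable. Note that $0\notin\mathcal M$. Choose $N\ge1$ bounding all coordinates of elements of $\mathcal M$, and use the notation of Section 3. Below, $r$ and $r'$ are always at least $r_0$.

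For $m\in\mathbb N^k$ put $R^m=\prod_iR^{m_i}$. An element $w\in R^m$ consists of columns $w_i\in R^{m_i}$ with entries $w_{i,l}$. For $\mu\in\mathcal M$, let $t_r^\mu\in R^\mu$ have $(i,l)$-entry $u_{r,l}$. For each $\mu$ we shall keep the tuples $t^\mu_r$ pairwise distinct. At the same time we shall force a repetition in every computable sequence in $R^m$ with $m\in\Delta$.

### Safe subspaces

A tuple $C=(C_1,\dots,C_k)$ of subspaces of $R$ is *$\beta$-safe* if:

**(a)** for every $(\beta+N)$-perturbation $P$ and all $i,r$, the elements $u_{r,1},\dots,u_{r,N}$ are linearly independent modulo $C_i+U(P)$;

**(b)** for every $\beta$-perturbation $P$, every $\mu\in\mathcal M$ and all $r\ne r'$,
$$t^\mu_r-t^\mu_{r'}\notin\prod_i(C_i+U(P))^{\mu_i}.$$

Safety is preserved when $\beta$ or the $C_i$ are decreased. The zero tuple is $3$-safe, by Lemma 3.1 and because $U(P)$ is graded.

Safety is decidable when the $C_i$ are finite and $\beta\le3$ is rational. To see this, suppose that all $C_i$ lie in degrees at most $h$. A condition involving an index $r$ with $2r>h$ holds automatically: project to $R_{2r}$ and apply Lemma 3.1. The remaining conditions involve finitely many indices, and only the terms of $P$ of degree at most $h$.

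### The construction

Choose $e_0\ge2$ such that $(N+1)j^2\le2^j$ for all $j\ge e_0$. A *requirement* is a vector $m\in\Delta$ together with a program, whose output is read as a finite or infinite sequence $g_1,g_2,\ldots\in R^m$. Enumerate all requirements effectively by the integers $e\ge e_0$. By inserting repetitions of requirements with $m=0$, arrange that requirement $e$ has $\sum_im_i\le e$.

Put $\Lambda_e=\bigoplus_{j<e}R_j$. For $w\in R^m$, define the tuple $C[e,w]$ by
$$C[e,w]_i=C_i+\sum_l\Lambda_ew_{i,l}.$$

We maintain three objects:

* a rational number $\beta$, initially $3$;
* a $\beta$-safe tuple $C$ of finite subspaces, initially zero;
* a partition of the set $\mathbb N$ of degrees into finite intervals called *blocks*, initially singletons.

At stage $s$, a requirement $e\le s$ that has not yet acted is *ready* if its program has produced, within $s$ steps, terms $g_a,g_b$ with $a<b$ such that $w=g_b-g_a$ satisfies:

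**(i)** the homogeneous components of $w$ vanish in all blocks that meet $[0,e]$;

**(ii)** $C[e,w]$ is $(\beta-2^{-e})$-safe.

The least ready requirement, if there is one, *acts*. It records the first such $w$ as $w^e$, replaces $C$ by $C[e,w]$, and replaces $\beta$ by $\beta-2^{-e}$. If $w\ne0$, let $\alpha$ and $\gamma$ be the least and greatest degrees occurring in $w$, and merge all blocks that meet $[\alpha,2\gamma]$. This procedure is effective.

By (i), the action of $e$ changes no block meeting $[0,e]$. So the block containing $j$ changes only when some $e<j$ acts. The partitions therefore converge to a partition into finite intervals, the *final blocks*.

Let $\beta^*\ge2$ be the limit of $\beta$, and let $C_i^*$ be the union of the successive $C_i$. Then $C^*$ is $\beta^*$-safe, since any violation would already occur at a finite stage.

Finally, define
$$W_i=I\otimes T+T\otimes I+\sum_v\Big(Rv+\sum_jJ^jv_j\Big).\tag{2}$$
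Here $v$ runs over all recorded entries $w^e_{i,l}$ with first index $i$, and $v_j$ is the degree-$j$ component of $v$. Each $W_i$ is a c.e. left ideal.

### Step 1. Splitting along blocks

Say that a subspace of $R$ *splits* if it is stable under the projection onto $R_\Theta=\bigoplus_{j\in\Theta}R_j$ for every final block $\Theta$. Graded subspaces split, subspaces of a single $R_\Theta$ split, and sums of splitting subspaces split.

Let $v$ be an entry of $w^e\ne0$, with $\alpha,\gamma$ as above, so that $e<\alpha\le\gamma$. The spaces $\Lambda_ev\subseteq\Lambda_\gamma v$ lie in degrees $[\alpha,2\gamma]$, hence in a single final block. Also $J^\gamma v\subseteq\sum_jJ^jv_j$, so
$$Rv+\sum_jJ^jv_j=\Lambda_\gamma v+\sum_jJ^jv_j .$$
Therefore $W_i$ splits, and $C_i^*+U(P)$ splits for every $P$.

Suppose $y\in\bigcap_j(W_i+J^j)$. Take $j$ to be the left endpoint of a final block lying above all degrees of $y$. Projecting to degrees less than $j$ gives $y\in W_i$. Thus $\bigcap_j(W_i+J^j)=W_i$.

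### Step 2. The protected elements survive

**Claim.** *Given at most $N$ elements of each $W_i$, there is a single $2$-perturbation $P$ such that, for every $i$, the given elements of $W_i$ lie in $C_i^*+U(P)$.*

Express each given element according to (2). If $v$ is an entry of $w^e$, write its coefficient in the term $Rv$ as $\lambda'+\lambda''$, with $\lambda'\in\Lambda_e$ and $\lambda''\in J^e$.

Let $P'_j$ be spanned by the degree-$j$ generators of $I$ from (A1). Let $P''_j$ be spanned by the degree-$j$ components of all the entries $v$ and all the elements $\lambda''$. Only requirements with $e_0\le e\le j$ contribute to $P''_j$, and each contributes at most $(N+1)e$ vectors. So $P$ is a $2$-perturbation, by the choice of $e_0$.

Now $\lambda'v\in C_i^*$ and $I\otimes T+T\otimes I\subseteq U(P)$. By (1), $J^jv_j\subseteq U(P)$. Finally, $\lambda''v$ is a sum of products of two homogeneous elements from the spaces $P''_j$. Each such product lies in $U(P)$ by (1), taking $f$ to be a factor of least degree. This proves the claim.

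Since $C^*$ is $2$-safe, the claim and (a) give $u_{r,1}\notin W_i$ for all $r$. Since $W_i$ splits, such elements taken from distinct final blocks are linearly independent modulo $W_i$. Hence $W_i$ has infinite codimension, and is admissible.

For $\mu\in\mathcal M$, the claim and (b) show that the computable sequence $(t_r^\mu)_r$ has pairwise distinct images in $\prod_i(R/W_i)^{\mu_i}$. Every $m\notin\Delta$ dominates some $\mu\in\mathcal M$. So $\prod_i(R/W_i)^{m_i}$ is not a.f. when $m\notin\Delta$.

### Step 3. Every requirement with infinite output acts

An action identifies two terms of the output modulo $\prod_iW_i^{m_i}$. This step therefore completes the proof.

Suppose that requirement $e$, with vector $m$ and infinite output $g_1,g_2,\dots$, never acts. Pass to an infinite set of indices on which the $g_a$ agree in all final blocks meeting $[0,e]$. For indices $a<b$ in this set, $w^{ab}=g_b-g_a$ satisfies (i) at every stage. Hence it fails (ii) at all sufficiently late stages.

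Put $\delta=\beta^*-2^{-e-1}$. At late stages $\beta-2^{-e}\le\delta$, so $C^*[e,w^{ab}]$ is not $\delta$-safe. Choose a violation for each pair $a<b$. It has the form
$$z-\lambda w^{ab}\in Z(P),\tag{3}$$
and is of one of the following types.

* **Type $i$**, for $1\le i\le k$. Here $z$ is a nontrivial linear combination of $u_{r,1},\dots,u_{r,N}$ for some $r$. The operator $\lambda$ is a row over $\Lambda_e$, applied to the column $w^{ab}_i$. Also $P$ is a $(\delta+N)$-perturbation and $Z(P)=C_i^*+U(P)$.

* **Type $\mu$**, for $\mu\in\mathcal M$. Here $z=t_r^\mu-t_{r'}^\mu$ with $r\ne r'$. The operator $\lambda$ consists of $\mu_i\times m_i$ matrices $\lambda_i$ over $\Lambda_e$, applied to the columns $w_i^{ab}$. Also $P$ is a $\delta$-perturbation and $Z(P)=\prod_i(C_i^*+U(P))^{\mu_i}$.

*First we show that $z$ is supported in a single final block.* This is clear for type $i$. For type $\mu$, there is an $i$ with $m_i<\mu_i$, because $m\in\Delta$ and $\mu\notin\Delta$. Choose a nonzero row $c\in\mathbb F_p^{\mu_i}$ that annihilates the matrix of constant terms of $\lambda_i$. The $m_i<N$ entries of $c\lambda_i$ then lie in degrees $1,\dots,e-1$.

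Adjoin their homogeneous components to the spaces $P''_j$. Since $\delta^j+N\le(\beta^*+N)^j$, the result is a $(\beta^*+N)$-perturbation $\widetilde P$. The entries of $w^{ab}$ lie in $J^e$, so (1) gives $c\lambda_iw^{ab}_i\in U(\widetilde P)$. Now (3) yields
$$\sum_lc_lu_{r,l}-\sum_lc_lu_{r',l}\in C_i^*+U(\widetilde P).$$
If $2r$ and $2r'$ lay in different final blocks, splitting would put the first sum in $C_i^*+U(\widetilde P)$. This contradicts (a) for $C^*$.

*Next we apply Ramsey's theorem.* Denote the chosen $z$ and $P$ for the pair $a<b$ by $z^{ab}$ and $P^{ab}$. Choose $h$ such that
$$3\delta^j\le(\beta^*)^j\quad\text{and}\quad3(\delta+N)^j\le(\beta^*+N)^j\qquad\text{for all }j\ge h.$$
Colour each pair by its type, its operator $\lambda$, and the terms of $P^{ab}$ of degree less than $h$. There are finitely many colours, so we may pass to an infinite monochromatic set of indices.

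For $a<b<c$ in this set, let $P=P^{ab}+P^{bc}+P^{ac}$, summed degree by degree. The three summands agree below degree $h$. Hence $P$ is a $(\beta^*+N)$-perturbation in type $i$, and a $\beta^*$-perturbation in type $\mu$. By the safety of $C^*$, none of $z^{ab},z^{bc},z^{ac}$ lies in $Z(P)$. On the other hand, $w^{ab}+w^{bc}-w^{ac}=0$, so (3) gives
$$z^{ab}+z^{bc}-z^{ac}\in Z(P).$$
Since $Z(P)$ splits, no block can support exactly one of these three elements. Thus all three are supported in the same block. This holds for every triple, so all the $z^{ab}$ are supported in one final block $\Theta$.

The space $R_\Theta$ is finite. So there are $a<b$ such that $\lambda g_a$ and $\lambda g_b$ have the same projection to $\Theta$. Projecting (3) to $\Theta$ gives $z^{ab}\in Z(P^{ab})$. This contradicts the safety of $C^*$, and proves Theorem 4.1. ∎

## 5. Proofs of Theorems 1 and 2

Let $\Gamma=EL_3(A)$, and let $H$ be the kernel of the map $\Gamma\to SL_3(\mathbb F_p)$ given by constant terms. The Kronecker product defines a homomorphism $\Gamma\times\Gamma\to GL_9(A\otimes A)$. So for an admissible $W$, with $E=R/W$, we can form
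$$G_W=E^9\rtimes(H\times H).$$
Here $E^9\cong\bigoplus_{i=1}^\infty\mathbb Z/p$.

**Lemma 5.1.** *The group $G_W$ has property (T). In particular, it is finitely generated.*

*Proof.* The argument is in the spirit of Shalom's bounded generation method [Sh]. The group $G_W$ has finite index in a quotient of
$$\widetilde G=(A^3\otimes_{\mathbb F_p}A^3)\rtimes(\Gamma\times\Gamma),$$
so it suffices to treat $\widetilde G$. Let it act by affine isometries on a Hilbert space, which we may take to be complex. Put $|g|=\|g\cdot0\|$. This function is symmetric and subadditive. By [EJ] it is bounded on $\Gamma\times\Gamma$. Hence it is bounded on the $(\Gamma\times\Gamma)$-conjugates of $\varepsilon\otimes\varepsilon$, where $\varepsilon=(1,0,0)\in A^3$.

Every vector of $A^3$ is a sum of two vectors in $\Gamma\varepsilon$:
$$(a,b,c)=(1,b-1,c)+(a-1,1,0).$$
So every pure tensor is a sum of four of those conjugates. Thus there is a constant $c_0$ with $|y\otimes z|\le c_0$ for all $y,z\in A^3$.

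Let $Y\subseteq A^3$ be a finite subspace, and let $\xi$ be the barycentre of the orbit of $0$ under $Y\otimes Y$. Taking the fixed point $\xi$ as origin makes the action of $Y\otimes Y$ linear. The vector $\eta=0-\xi$ has orbit average zero. It is therefore an orthogonal sum of eigenvectors $\eta_\chi$ for nontrivial characters $\chi$, and
$$|t|^2=\sum_\chi|\chi(t)-1|^2\,\|\eta_\chi\|^2\qquad(t\in Y\otimes Y).$$

A nontrivial $\chi$ corresponds to a bilinear form on $Y$ of some rank $n\ge1$. The average of $\chi(y\otimes z)$ over $y,z\in Y$ is $p^{-n}\le1/2$. So the average of $|\chi(y\otimes z)-1|^2$ is at least $1$. Averaging the displayed identity over pure tensors gives $\|\eta\|\le c_0$. Hence $|t|\le2c_0$ on $Y\otimes Y$.

As $Y$ is arbitrary, $|\cdot|$ is bounded on $A^3\otimes A^3$, and therefore on $\widetilde G$. ∎

**Lemma 5.2.** *The group $G_W$ is an infinite, recursively presented, residually finite $p$-group, and*
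$$E^9\preceq G_W\preceq E^9\times A^{18}.\tag{4}$$

*Proof.* Lift a finite symmetric generating set of $G_W$ to $R^9\times M_3(T)^2$. The multiplication formula for the semidirect product computes coordinates for any word. This gives the second relation in (4), so $G_W$ is recursively presented. Equality of coordinates is c.e., so given $v\in R^9$ we can search for a word representing $(v,1)$. This gives the first relation.

Let $H_j$ be the image of $H$ in $GL_3(A/A_+^j)$, where $A_+$ is the image of $T_+$. It is a finite $p$-group. The group $G_W$ maps onto the finite $p$-group $(E/J^jE)^9\rtimes(H_j\times H_j)$. These maps separate points, because $A$ is graded and $W$ is admissible.

Finally, $H\times H\preceq A^{18}$ is a.f. by Lemma 2.1, so it has no element of infinite order. Thus $G_W$ is periodic. Being residually a finite $p$-group, it is a $p$-group. ∎

**Proof of Theorem 1.** Apply Theorem 4.1 to the down-set
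$$\Delta'=\{m'\in\mathbb N^k:\ m'\le9m\text{ for some }m\in\Delta\},$$
and put $G_i=G_{W_i}$. By (4) and Lemma 2.1, $\prod_iG_i^{m_i}$ is a.f. if and only if $\prod_i(R/W_i)^{9m_i}$ is a.f. This holds exactly when $9m\in\Delta'$, that is, when $m\in\Delta$. In particular each $G_i$ is a.f., so it is a Kazhdan monster by Lemmas 5.1 and 5.2. ∎

**Proof of Theorem 2.** The graded ideal $W=I\otimes T+T\otimes T_+$ is admissible, and $R/W$ is computably isomorphic to $A$. Put $G=G_W$. By (4), $G^n\times D\preceq A^{27n}\times D$. By Lemma 2.1, this is a.f. for every recursively presented a.f. group $D$, including $D=1$. Lemmas 5.1 and 5.2 supply the other properties. ∎

## 6. Counting balls: proof of Theorem 4

Sections 6 and 7 are independent of Sections 2–5. From now on, $d\ge1$ is arbitrary and $F$ is free of rank $d$. For a normal subgroup $M$ of $F$, let $S_a(M)$ be the set of elements of length exactly $a$ in $F/M$.

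The key point is that a shortest new relation can be described at a cost proportional to the number of points it removes from a sphere.

**Lemma 6.1.** *Let $M\le K$ be normal subgroups of $F$ containing the same elements of length less than $\ell$. Let the word $r=y_1\cdots y_\ell$ represent an element of $K\setminus M$. Put $a=\lceil\ell/2\rceil$ and $u=y_1\cdots y_a$, and let $M'$ be the normal closure of $M\cup\{r\}$.*

*Then $uM\in S_a(M)$. Moreover, there are an integer $\kappa\ge1$ and words $\sigma,\tau$ of length at most $\kappa$ such that*
$$r\equiv u\sigma u\tau\pmod M,\qquad |S_a(M')|\le|S_a(M)|-\kappa/2 .$$

*Proof.* Read indices modulo $\ell$, and put
$$u_i=y_{i+1}\cdots y_{i+a},\qquad v_i=y_{i+a+1}\cdots y_{i+\ell}.$$
Each $u_iv_i$ is conjugate to $r$, so it lies in $K\setminus M$. If $u_i$ were congruent modulo $M$ to a shorter word $u'$, then $u'v_i$ would be an element of $K\setminus M$ of length less than $\ell$. Hence $u_iM\in S_a(M)$. Let $\kappa$ be the number of distinct cosets $u_iM$.

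The words $u_i$ and $v_i^{-1}$ are congruent modulo $M'$ but not modulo $M$. If $\ell$ is odd, then $v_i$ has $a-1$ letters, so $u_iM'\notin S_a(M')$. If $\ell$ is even, then $v_i=u_{i+a}$, so $v_i^{-1}M$ is another point of $S_a(M)$ with the same image as $u_iM$.

Thus each of our $\kappa$ points either leaves the sphere or is identified with another point of it. Every point of $S_a(M')$ is the image of a point of $S_a(M)$, so the inequality follows.

Finally, $u_{i+1}=y_{i+1}^{-1}u_iy_{i+a+1}$ in $F$. Delete loops from the sequence $u_0M,\dots,u_aM$. At most $\kappa-1$ steps remain, each multiplying by one letter on either side. So $u_a\equiv\sigma u\tau'\pmod M$ with $|\sigma|,|\tau'|\le\kappa-1$. We have $r=uu_a$ if $\ell$ is even, and $r=uu_ay_1^{-1}$ if $\ell$ is odd. This gives the congruence. ∎

**Proof of Theorem 4.** Let a normal subgroup $K$ define a $\rho$-ball of volume $m$. We encode this ball by a string. Start with $M=1$ and perform rounds $\ell=1,\dots,2\rho$. At the start of round $\ell$, the groups $M\le K$ will contain the same elements of length less than $\ell$.

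Put $a=\lceil\ell/2\rceil$. At the start of the round, list the shortlex-least representatives of the points of $S_a(M)$ in shortlex order. Call this list $\mathcal L$. For each $u\in\mathcal L$ in turn, do the following.

* While some word of length $\ell$ beginning with $u$ represents an element of $K\setminus M$, apply Lemma 6.1 to it. Write down $\sigma$, a comma, $\tau$ and a semicolon, and replace $M$ by $M'$.
* When no such word remains, write a full stop.

At the end of the round, $K\setminus M$ has no element of length $\ell$. Indeed, by the first assertion of Lemma 6.1, the length-$a$ prefix of such an element could be replaced by a member $u$ of $\mathcal L$, modulo the initial $M$ of the round. The resulting word would already have been put into $M$ when $u$ was processed.

The numbers $\kappa$ used in the round sum to at most $2|\mathcal L|$. So the round terminates, and writes at most
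$$|\mathcal L|+\sum(2\kappa+2)\le9|\mathcal L|$$
symbols. Since $2(a-1)<\ell$, the groups $M$ and $K$ define the same $(a-1)$-ball at the start of the round. Hence $|\mathcal L|\le2d\,|S_{a-1}(K)|$. Each $a\in\{1,\dots,\rho\}$ occurs in two rounds, so the whole string has length at most $36dm$.

The string determines the successive groups $M$. The current $M$ determines the list for a new round, the full stops determine the current $u$, and $M'$ is the normal closure of $M\cup\{u\sigma u\tau\}$. The last $M$ agrees with $K$ on $F_{\le2\rho}$, so it determines the ball.

There are $2d+3$ symbols. Padding with blanks shows that there are at most $(2d+4)^{36dm}$ strings. ∎

## 7. Wreath products: proof of Theorem 3

**Proposition 7.1.** *For every $d$ and every prime $p$, there are an integer $k$ and an algorithm with the following property. On input $n\ge1$, it outputs $f_1,\dots,f_k\in\mathbb F_p[F]$ such that, for every infinite quotient $D$ of $F$, the supports of their images in $\mathbb F_p[D]$ have a union of size at least $n$.*

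*Proof.* Put $c=(2d+4)^{36d}$, and choose $k$ such that $q=p^k\ge(4c)^2$. Given $n$, let $\rho=2n$. Call a function $f:F_{\le\rho}\to\mathbb F_p^k$ *good* for an equivalence relation on $F_{\le\rho}$ if it has nonzero sum on at least $n$ classes.

Choose $f$ uniformly at random. For a relation with $m>2n$ classes, the class sums are independent and uniform. So $f$ fails to be good with probability at most $2^mq^{-m/2}\le(2c)^{-m}$. By Theorem 4, the probability of failure for some $\rho$-ball of volume greater than $2n$ is at most $\sum_{m>2n}2^{-m}<1$. Hence some $f$ is good for all these balls.

Such an $f$ can be found effectively. An equivalence relation $\sim$ on $F_{\le\rho}$ fails to be a ball exactly when the normal closure of $\{uv^{-1}:u\sim v\}$ identifies two inequivalent elements. This is a c.e. condition. Start with the finite list of all equivalence relations having more than $2n$ classes, and delete relations as they are shown not to be balls. Stop when some $f$ is good for all remaining relations. By the previous paragraph, this eventually happens.

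The $\rho$-ball of an infinite quotient has volume at least $\rho+1>2n$. So the coordinates of $f$, regarded as elements of $\mathbb F_p[F]$, have the required property. ∎

**Proof of Theorem 3.** If $L$ has an element of infinite order, its powers show that $L\wr D$ is not a.f. Otherwise $L$ contains $\mathbb Z/p$ for some prime $p$. Write $D$ as a quotient of a finitely generated free group $F$, and code $\mathbb F_p[D]$ by $\mathbb F_p[F]$. The base group of $\mathbb Z/p\wr D$ gives $\mathbb F_p[D]\preceq L\wr D$.

Apply Proposition 7.1 repeatedly. Each time, choose $n$ larger than the total size of the supports in $F$ of all previous outputs. Passing to $D$ cannot enlarge supports, so the outputs are pairwise distinct in $\mathbb F_p[D]^k$. Hence $(L\wr D)^k$ is not a.f.

Now let $D$ be recursively presented. To pass from tuples to single elements, we adapt the classical argument that the complement of a simple set cannot meet every member of a disjoint strong array of sets of bounded size.

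For each $n$, apply Proposition 7.1 with input $kn$ to obtain $f_{n,1},\dots,f_{n,k}$. Call an index $i$ *small for $n$* if the support of $f_{n,i}$ in $D$ has fewer than $n$ elements. For each $n$, at least one index is not small.

Smallness is a c.e. condition. It holds exactly when the support of $f_{n,i}$ in $F$ can be partitioned into sets of words equal in $D$, so that fewer than $n$ parts have nonzero coefficient sum.

Let $j$ be the largest integer such that infinitely many $n$ have at least $j$ small indices. Then $0\le j<k$. Fix $n_0$ such that no $n\ge n_0$ has more than $j$ small indices. For all $n\ge n_0$ in parallel, wait until $j$ small indices have been confirmed, and then output $(n,f_{n,i})$ for some other index $i$.

This enumerates pairs $(n,f)$, with $n$ unbounded, such that $f$ has support of size at least $n$ in $D$. Select successive pairs whose $n$ exceeds the size of the support in $F$ of every previously selected $f$. The selected elements form a computable sequence of pairwise distinct elements of $\mathbb F_p[D]$. Hence $L\wr D$ is not a.f. ∎
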